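# Cancellation for Grothendieck–Witt and Witt motives over one-dimensional bases, and its failure over surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druzhinin proved the cancellation theorem for Grothendieck–Witt and Witt motives over an infinite perfect field of characteristic different from 2. We prove it, with integral coefficients, over every separated noetherian scheme of dimension at most one, for example Spec ℤ. The proof also applies to Voevodsky's motives over Dedekind schemes. The dimension bound is sharp: cancellation fails over every smooth variety of dimension at least two.

## 1. Introduction

### Setting

Base schemes S are separated, noetherian and finite-dimensional. Smooth schemes are separated and of finite type. For a finite morphism Z → T, consider the coherent sheaves on Z that are locally free over T, with the duality Hom_T(−, O_T). Let E(Z/T) be one of the following groups:

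1. GW^⊕, the group completion of the monoid of nondegenerate symmetric forms;
2. W, its quotient by the metabolic forms;
3. K₀^⊕ or K₀ of this exact category;
4. for regular T, the free abelian group on the irreducible components of Z that dominate a component of T.

Put 𝒞(T,Y) = colim E(Z/T), the colimit over finite T-schemes Z with an S-morphism Z → Y. The closed subschemes of T×Y that are finite over T form a filtered cofinal system. These groups define an additive category 𝒞 of correspondences between smooth S-schemes. Cases 1 and 2 are the categories of [1, 2]. Case 4, in which we assume S regular, is Voevodsky's category.

Write 𝒞(Y) = 𝒞(−,Y) and 𝒞(𝔾ₘ) = 𝒞(S) ⊕ G. Let DM^eff_𝒞(S) be the localization of the unbounded derived category of additive presheaves on 𝒞 at the Nisnevich and 𝔸¹-equivalences. Let L be the localization functor. Let DM_𝒞(S) be the category of G-spectra in DM^eff_𝒞(S).

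### Results

**Theorem A.** *If dim S ≤ 1, then −⊗G is fully faithful on DM^eff_𝒞(S). Hence Σ^∞: DM^eff_𝒞(S) → DM_𝒞(S) is fully faithful, and*

$$\operatorname{Hom}_{DM_{\mathcal C}(S)}(\Sigma^\infty L\mathcal C(X),\Sigma^\infty F[i])=H^i_{\rm Nis}(X,F)$$

*for every smooth X and every local complex F.*

Nothing is assumed about the residue fields, and 2 need not be invertible. In cases 1–3, S may be singular or nonreduced.

**Theorem B.** *If S has an open subscheme that is smooth of dimension at least 2 over a field, then −⊗G is not fully faithful on DM^eff_𝒞(S).*

Thus, for S smooth over a field, cancellation holds if and only if dim S ≤ 1.

### Previous work

Druzhinin [1] proved Theorem A for GW^⊕ and W over infinite perfect fields of characteristic not 2. Voevodsky [6] proved case 4 over perfect fields. Over a noetherian base he proved a statement about presheaves, before Nisnevich localization. Versions over fields for other transfers appear in [4, 7, 9, 10, 11, 12].

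Suslin [8] and Garkusha [13] treat imperfect fields after inverting the characteristic. Druzhinin's preprint [3] gives integral strict homotopy invariance over all fields, and with it the theory of framed motives. Over one-dimensional bases, Druzhinin, Kolderup and Østvær [5] describe stable motivic localization, but their formula retains a 𝔾ₘ-stabilization. There are also analytic cancellation theorems: Ayoub's for rigid motives over a field [14], and Scholze's for arc-local Berkovich motives over any base [15, Theorem 7.1].

I know of no earlier cancellation theorem for Nisnevich-local effective motives over a base of positive dimension. The main new results are Theorem A in dimension one and Theorem B. The proofs use no result of [3] or [5].

### Method

Locally on S we decompose a presheaf into three parts: its values on the generic fibre, on the henselization along the closed fibre, and on the generic fibre of that henselization. This follows the idea of the trivial fibre topology of [5]. Sections 3 and 4 show that, for each part, Nisnevich sheafification commutes with 𝔾ₘ-loops after 𝔸¹-localization.

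Section 5 proves cancellation for each part with Voevodsky's functions tⁿ − u. For the third part, we first extend correspondences from the circle |t| = 1 to a thin annulus. This is an algebraic form of overconvergence, which also plays a role in [14].

## 2. Preliminaries

A *complex* is a complex of presheaves of abelian groups taking finite disjoint unions to sums, viewed in the derived ∞-category. Fibres and limits are homotopy fibres and limits. Put

$$F_{\rm Nis}(X)=R\Gamma_{\rm Nis}(X,F),\qquad \operatorname{Sing}F(X)=\operatorname{Tot}^{\oplus}F(X\times\Delta^\bullet).$$

Call F a *sheaf* if F ≃ F_Nis. Equivalently, F sends elementary Nisnevich squares to pullbacks. Equivalences of sheaves are detected on *henselian schemes*, by which we mean henselizations of smooth schemes at points [20].

An *essentially smooth* scheme is a noetherian affine scheme that is pro-étale over a smooth affine scheme. We evaluate presheaves on such schemes by colimits. This agrees with the definition of 𝒞(T,Y), since all the data are finitely presented.

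**Lemma 2.1.** *The underlying complex of LF is Sing(F_Nis).*

*Proof.* Sing preserves pullback squares, hence sheaves. So the formula computes the motivic localization without transfers. Forgetting transfers preserves colimits and local objects. It remains to see that it preserves the generating equivalences.

The map 𝒞(Y×𝔸¹) → 𝒞(Y) is an 𝔸¹-homotopy equivalence. For henselian T, finite T-schemes split into henselian local ones. Hence 𝒞(T,Y) is a direct sum over the closed points of the closed fibre of Y_T, and each summand depends only on the henselization of Y_T at that point. The Mayer–Vietoris complex of a Nisnevich square is therefore exact on T. ∎

Put ΣF = F⊗G. Its right adjoint is ΩF = ker(1*: F(−×𝔾ₘ) → F), which preserves local objects. Cancellation says that the unit

$$LF\longrightarrow L\Omega\Sigma F\longrightarrow\Omega L\Sigma F\tag{1}$$

is an equivalence. These functors preserve colimits, so it suffices to consider F = 𝒞(Y).

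**Lemma 2.2.** *Let (A,I) be a noetherian henselian pair. Let B be an A-algebra of finite type with B/IB finite over A. Then B = B′×B″ with B′ finite over A and IB″ = B″. In particular, the henselization of B along I is finite over A.*

*Proof.* The quasi-finite locus of Spec B is open and contains Spec B/IB. By Zariski's main theorem it is open in a finite A-scheme. Then Spec B/IB is open and closed in the reduction of that scheme modulo I. Lift the corresponding idempotent. The resulting finite scheme lies in Spec B, because all its closed points do, and it is open and closed there. ∎

From here to the end of Section 5, S = Spec R, and complexes are defined on smooth *affine* R-schemes. This restriction does not affect sheafification.

### Cutting by a function

Let T = Spec A be essentially smooth. Let W = Spec Λ, with Λ noetherian and ind-étale over A[t]. Suppose δ ∈ Λ and Λ/δ is finite over A. Then δ is a nonzerodivisor on every fibre, Λ/δ is locally free over A, and there is a residue Res(x dt/δ) ∈ A [19]. (To reduce to étale Λ, note that {δ=0} is open and closed in the zero scheme of δ at a sufficiently late finite stage.)

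The residue depends only on the fraction x/δ. It commutes with base change and with passage to étale neighbourhoods of {δ=0}. It is additive over components, and equals x/δ′ if Λ/δ = A. The pairing Res(xy dt/δ) on Λ/δ is perfect.

Let Z be finite over W, and let f ∈ O(Z) have zero scheme finite over T. We define

$$\operatorname{cut}_f:E(Z/W)\longrightarrow E(\{f=0\}/T).$$

Given a form (P,q), let δ be the determinant of f on the projective Λ-module P. Its zero set is the support of the finite A-module P/fP, so Λ/δ is finite over A. Thus f is fibrewise injective on P, and P/fP is projective over A. Give P/fP the form

$$(x,y)\longmapsto\operatorname{Res}\big(q(f^{-1}x,y)\,dt\big).$$

This form is symmetric, and O(Z) acts self-adjointly. It is perfect because q and the residue give isomorphisms

$$P/fP\cong\operatorname{Hom}_\Lambda(P/fP,\delta^{-1}\Lambda/\Lambda)\cong\operatorname{Hom}_A(P/fP,A).$$

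The functor P ↦ P/fP is exact and, by the same isomorphisms, compatible with duality. So it preserves orthogonal sums and Lagrangians. This defines cut_f in cases 1–3.

In case 4, E(Z/T) is G₀(Z) modulo the sheaves that are torsion over T. Base change and products are given by derived tensor products, that is, by Serre's Tor formula. Set cut_f[P] = [coker f] − [ker f]. This is well defined because, over a generic point of T, a sheaf that is torsion over W has finite length.

Let ⟨a⟩ denote the rank-one form of a unit a, with ⟨a⟩ = 1 in cases 3 and 4. The construction and the properties of residues give the following.

* **(C1)** Cutting commutes with pushforward along W-morphisms Z′ → Z. It commutes with pullback along a map (W′/T′) → (W/T) preserving t, provided that {f=0}×_W W′ → {f=0}×_T T′ is an isomorphism.
* **(C2)** Cutting commutes with external multiplication by classes defined over T.
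* **(C3)** Let f ∈ Λ, and let D be an open and closed part of {f=0} that is finite over T. Shrink W around D and cut the unit class. The resulting class [f,D] ∈ E(D/T) is additive in D. If D ≅ T, it equals ⟨(∂f/∂t)|_D⟩.

We write [f] when D is the whole zero scheme. A morphism D → Y turns [f,D] into a correspondence T → Y. Put ε = −⟨−1⟩, so that ε² = 1.

**Lemma 2.3.** *The transposition τ of G⊗G is 𝔸¹-homotopic to ε.*

*Proof.* We adapt the argument of [1]. Let (x,y) be coordinates on 𝔾ₘ². Put b(t) = (t−y)(t−y⁻¹) and U = {b(x) ≠ 0}. The polynomials

$$t^3b(t)-x\qquad\text{and}\qquad (t-x)\big(1+(t-x)\,t\,b(t)\big)$$

are monic of degree 5 with constant term −x. Interpolate linearly between them, with target point (t,y). By (C3), the identity of 𝔾ₘ² is homotopic to a correspondence that factors through U.

It therefore suffices to show that id + ⟨−1⟩τ is null-homotopic after restriction to U and projection to G⊗G. Interpolate between (t−x)(t−y) and (t−1)(t−xy), with target point (t, xy/t). Over U this gives

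$$\langle x-y\rangle(\mathrm{id}+\langle-1\rangle\tau)\sim\langle1-xy\rangle\,(1,xy)+\langle xy-1\rangle\,(xy,1).$$

The right side projects to zero, and ⟨x−y⟩ is invertible. ∎

## 3. Excision

Let V be smooth and affine, let g ∈ O(V)[t] be monic of positive degree, and put Z = {g=0} ⊂ 𝔸¹_V. A *neighbourhood* of Z is an affine étale morphism p: C → 𝔸¹_V that is an isomorphism over Z. It is *good* if some v ∈ gO(C) defines a finite V-morphism C → 𝔸¹_V. Goodness is preserved by base change in V.

**Lemma 3.1.** *(a) Every neighbourhood contains a good open neighbourhood of Z.*

*(b) If b ≡ 1 mod g, then 𝔸¹_V[1/b] is good.*

*Proof.* (a) This is the contraction argument of [24, §6.7]. Embed C as an open subscheme of a finite ℙ¹_V-scheme C̄. Let I be the ideal of the complement. Then Z is an effective Cartier divisor on C̄ disjoint from that complement.

Since Z is affine, the maps H¹(I((n−1)Z)) → H¹(I(nZ)) are surjective. By noetherianity they are bijective for large n. Hence the generator g⁻ⁿ of O_Z(nZ) lifts to a section w of I(nZ).

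The sections 1 and w generate O(nZ), so they define v = 1/w: C̄ → ℙ¹_V. The preimage of 𝔸¹_V is {w ≠ 0}, an affine open subscheme of C containing Z. It is proper over 𝔸¹_V, hence finite, and g divides v on it.

(b) Take v = g^N/b with N large. ∎

For a complex Q, put Q_Z(C) = fib(Q(C) → Q(C−Z)). Call Q *excisive* if Q_Z(𝔸¹_V) ≃ Q_Z(C) for all V, g and good C. By Lemma 3.1 and passage to limits, the same equivalence then holds when V is essentially smooth and C is the Zariski localization or the henselization along Z. Sheaves are excisive.

Call a complex *admissible* if it has 𝒞-transfers and is 𝔸¹-invariant. The next result is a variant of the excision theorems of [4, 26].

**Proposition 3.2.** *Admissible complexes are excisive.*

*Proof.* Let ℋ be a cohomology presheaf of the complex. Let K(C) denote either the kernel or the cokernel of ℋ(C) → ℋ(C−Z). It suffices to show that p*: K(𝔸¹_V) → K(C) is bijective for good C.

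All correspondences and homotopies below have the property that a point of the support with target in Z has source in Z. So they act on K, and homotopic ones act equally. Those whose target avoids Z act by zero. Primes denote functions on the target.

*Step 1: p\* has a right inverse.* For large n consider

$$f_\lambda=t'-t+(v'-\lambda v)^2v'^{\,n}\qquad\text{on } C\times_VC\times\mathbb A^1_\lambda .$$

The function t′ satisfies a monic equation over O(V)[v′]. Substituting t′ = t − (v′−λv)²v′ⁿ gives, up to sign, a monic equation for v′. So {f_λ=0} is finite over the source C×𝔸¹. Likewise φ = [t′−t+v′ⁿ⁺²] is a correspondence 𝔸¹_V → C, and [f₀] = φp.

Modulo the square of the ideal of the diagonal, f₁ equals t′−t. So the diagonal is open and closed in {f₁=0}, and it contributes the identity. If a zero of f₁ has target in Z, then t′ = t there, so it lies on the diagonal. The remaining part therefore acts by zero. Thus [f₁] acts as the identity, and p\*φ\* = id.

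*Step 2: p\* is injective if p is an open immersion.* By shrinking C we may assume C = 𝔸¹_V[1/b] with b ≡ 1 mod g. For large n, the polynomial g(t′)ⁿ⁺² + b(t′)(t′−t) is monic in t′, and its zeros avoid b(t′) = 0. It defines a correspondence ψ: 𝔸¹_V → C.

Interpolate linearly to t′−t+(g(t′)−g(t))²g(t′)ⁿ. The two polynomials are monic of the same degree and are congruent to t′−t modulo g(t′). The second acts as the identity, by Step 1 for 𝔸¹_V with v = g. Hence ψ\*p\* = id.

*Step 3: p\* is always injective.* We deform C to an open neighbourhood. Choose generators y₁,…,y_r of O(C) over O(V)[t] that vanish on Z, and write yᵢ = gPᵢ(y) with polynomials Pᵢ. Let C̃ be the locus in

$$\{y_i=\lambda gP_i(y),\ 1\le i\le r\}$$

where the Jacobian with respect to y is invertible. It is a neighbourhood of Z×𝔸¹ over V×𝔸¹_λ. Shrink it to a good one.

The fibre C̃₀ is open in 𝔸¹_V. The intersection C ∩ C̃₁ contains Z and is closed in C̃₁. It is also open there, since both schemes are étale over 𝔸¹_V. Hence p₁\*: K(𝔸¹_V) → K(C̃₁) factors through p\*.

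Step 1 over V×𝔸¹ gives a correspondence φ̃ with fibres φ₀ and φ₁. Composing it with C̃ → 𝔸¹_V gives a homotopy from p₀φ₀ to p₁φ₁. Steps 1 and 2 give φ₀\*p₀\* = id. So φ₁\*p₁\* = id, and p\* is injective. ∎

## 4. Sheafification and loops

Let (R,𝔪,k) be local. A point y in the closed fibre Y_k of a smooth scheme has *height* dim O_{Y_k,y}. We call Spec O_{Y,y} and its henselization a *local* and a *henselian* scheme of that height.

Put N_M = fib(M → M_Nis). It vanishes on henselian schemes, and it is excisive if M is admissible. Call M *strict* if

$$N_M(V\times\mathbb A^1)=N_M(V\times\mathbb G_m)=0$$

for every henselian V. Strict complexes are closed under finite limits. If M is strict and 𝔸¹-invariant, checking on stalks shows that M_Nis is 𝔸¹-invariant and that (ΩM)_Nis ≃ Ω(M_Nis). Hence

$$LM\simeq M_{\rm Nis},\qquad L\Omega M\simeq\Omega LM.\tag{2}$$

Put

$$Q^{\mathbb P}(V)=Q(\mathbb A^1_V)\times_{Q(\mathbb G_{m,V})}Q(\mathbb A^1_V),$$

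using the two charts of ℙ¹, with coordinates t and s = 1/t. The use of ℙ¹ together with Gabber's lemma follows [16].

**Lemma 4.1.** *Let Q be excisive and vanish on local schemes of height 0. Let α ∈ HⁿQ(Y), and let y ∈ Y_k have height d > 0. Then there are affine étale morphisms Y′ → Y and Y′ → 𝔸¹_V such that:*

* *Y′_k is an open neighbourhood of y in Y_k;*
* *the image of y in V has height d−1;*
* *α|Y′ lies in the image of HⁿQ^ℙ(V) → HⁿQ(𝔸¹_V) → HⁿQ(Y′).*

*Proof.* Shrink Y so that Y_k is irreducible. Then α vanishes on some Y[1/f] with f|Y_k ≠ 0. Multiplying f by another function, we may assume f(y) = 0.

We use Gabber's presentation lemma ([16, Theorem 3.1.1], and [17] for finite k). After shrinking around y, it gives an étale map Y_k → 𝔸¹_{V_k}, with V_k open in an affine space, such that {f=0}_k is finite over V_k, embeds as a closed subscheme, and is the full preimage of its image. We may take the opens to be principal. Lift this map to an étale map Φ: Y → 𝔸¹_V, shrinking Y around Y_k if necessary.

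Pass to the henselization Vʰ of V along V_k. By Lemma 2.2, {f=0} = Z ⊔ Z′ with Z finite over Vʰ and Z′_k empty. The scheme Z is flat over Vʰ, being a finite hypersurface in a smooth curve. By Nakayama's lemma it embeds in the affine line, so its image is {g=0} with g monic. Also Φ⁻¹{g=0} = Z ⊔ Z″ with Z″_k empty.

Invert a function that is 1 on Z ∪ Y_k and 0 on Z′ ∪ Z″. Descend to an étale neighbourhood of V_k, again called V, and apply Lemma 3.1(a). We obtain a good neighbourhood Y′ of Z = {g=0} on which f and g have the same zeros. The first two assertions hold, since y ∈ Z.

The class α|Y′ lifts to Q_Z(Y′) ≃ Q_Z(𝔸¹_V). So it comes from a class β on 𝔸¹_V that vanishes off Z. The obstruction to lifting β to Q^ℙ(V) lies in Hⁿ⁺¹Q_{s=0}(𝔸¹_V), in the second chart. By Lemma 3.1(b), it can be computed after inverting s^{deg g}g(1/s). There it is the boundary of β|(𝔾ₘ−Z) = 0. ∎

**Lemma 4.2.** *Let Q be excisive. Suppose it vanishes on all henselian schemes and on local schemes of height at most d. Let V = Spec A be henselian of height at most d, and let A⟨t⟩ be the localization of A[t] at the monic polynomials. Then Q(𝔸¹_V) ≃ Q(A⟨t⟩) and Q^ℙ(V) = 0.*

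*Proof.* Let z be a closed point of the fibre of 𝔸¹_V over the closed point of V. Let B be O_z or O_zʰ, and let 𝔭 = 𝔪_A B. This ideal is prime. Since A is henselian, B/f is finite over A for every f ∉ 𝔭. So f divides a monic polynomial whose only possible zero on the closed fibre is z. Inverting all such polynomials gives B_𝔭. This ring is a filtered colimit of rings of local schemes of the same height as V. Hence Q(B_𝔭) = 0.

Take the colimit of the excision equivalences over all monic g. It gives

$$\operatorname{fib}\big(Q(\mathbb A^1_V)\to Q(A\langle t\rangle)\big)\simeq\bigoplus_z\operatorname{fib}\big(Q(O_z^h)\to Q((O_z^h)_{\mathfrak p})\big)=0 .$$

Now let O_∞ be the local ring of ℙ¹_V at the point s = 0 of the closed fibre. We have O_∞[1/s] = A⟨t⟩. Excision along s = 0 and the first assertion give Q^ℙ(V) ≃ Q(O_∞).

Finally, apply excision to the monic polynomials in s that reduce to powers of s modulo 𝔪_A. In the colimit, the fibre of Q(O_∞) → Q((O_∞)_𝔭) equals the corresponding fibre for O_∞ʰ, which is zero. Hence Q(O_∞) = 0. ∎

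Call M *concentrated* if it inverts the étale morphisms that are isomorphisms on closed fibres. Such an M vanishes on schemes with empty closed fibre. So does M_Nis, which is therefore concentrated by Nisnevich excision. Thus N_M is concentrated too. The values of a concentrated complex do not change under henselization along 𝔪.

**Theorem 4.3.** *Every concentrated admissible complex M is strict.*

*Proof.* The complex M^ℙ is again concentrated and admissible. We first show, by induction on d and for all such M at once, that N_M vanishes on local schemes of height at most d. For d = 0, the henselization along 𝔪 is a henselian scheme, so this is clear.

Assume the claim for d−1. By Lemma 4.2, (N_M)^ℙ vanishes on henselian schemes of height at most d−1. It also vanishes off the closed fibre. So the map of sheaves

$$(M^{\mathbb P})_{\rm Nis}\longrightarrow(M_{\rm Nis})^{\mathbb P}\tag{3}$$

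is an equivalence at every point of the small Nisnevich site of a local scheme V of height at most d−1. It is therefore an equivalence on V. Thus (N_M)^ℙ(V) ≃ N_{M^ℙ}(V), which vanishes by induction.

By Lemma 4.1, every class of N_M near a point y of height d dies on an open neighbourhood of y in Y′. Since N_M is concentrated, it dies on an open neighbourhood of y in Y. This completes the induction. It also shows that (3) is an equivalence everywhere.

Now put Q_M = N_M(−×𝔸¹). It is concentrated and excisive, and (Q_M)^ℙ ≃ Q_{M^ℙ} by (3). For V = Spec A henselian of height 0, Lemma 4.2 gives Q_M(V) ≃ N_M(A⟨t⟩). This vanishes, because the henselization of A⟨t⟩ along 𝔪 is the henselization of 𝔸¹_V at the generic point of its closed fibre. So Q_M vanishes on local schemes of height 0.

Lemma 4.1 and induction on the height, again for all M at once, show that Q_M vanishes on all local schemes. By passage to limits it vanishes on henselian ones. For henselian V we now have N_M(𝔸¹_V) = 0 and (N_M)^ℙ(V) = 0. Hence N_M(V×𝔾ₘ) = 0. ∎

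If R is artinian, every complex is concentrated. In particular, Theorem 4.3 gives strict homotopy invariance for 𝒞-transfers over every field; compare [3].

**Proposition 4.4.** *Let dim R = 1, and let π ∈ 𝔪 be a parameter. Every admissible M with M(X) ≃ M(X[1/π]) for all X is strict.*

*Proof.* Put Q_M(X) = N_M(X[1/π]). This complex is excisive. Since R[1/π] is artinian, Theorem 4.3 shows that Q_M is 𝔸¹-invariant and that Q_M(−×𝔾ₘ) ≃ Q_{M(−×𝔾ₘ)}.

If X is local of height 0, then X[1/π] is artinian, so Q_M(X) = 0. By Lemma 4.1 and 𝔸¹-invariance, each class of Q_M on a henselian scheme of height d > 0 is pulled back from a henselian scheme of height d−1. By induction, Q_M vanishes on henselian schemes of every height. It clearly vanishes on those outside the closed fibre.

So the sheaf X ↦ M_Nis(X[1/π]) is the sheafification of M, and N_M ≃ Q_M. The same applies to M(−×𝔾ₘ). The two properties in the first paragraph now give strictness. ∎

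## 5. Cancellation before sheafification

Let R be local of dimension at most one. Choose π ∈ 𝔪 with R/π artinian. In this section, henselizations are taken along π. For smooth affine X put

$$X^\eta=X[1/\pi],\qquad X^h=\text{the henselization of }X,\qquad X^r=X^h[1/\pi].$$

For ♭ ∈ {η, h, r}, put F^♭(X) = F(X^♭).

If F has transfers, so does F^♭. For η this is base change. For h, let X₂′ → X₂ be an étale neighbourhood of {π=0}. Then 𝒞(X₁ʰ,X₂′) → 𝒞(X₁ʰ,X₂) is bijective, because finite X₁ʰ-schemes are henselian along π. So each correspondence X₁ → X₂ lifts uniquely to a morphism of pro-objects X₁ʰ → X₂ʰ. Finally, F^r = (F^η)ʰ.

The next lemma is the key to dimension one.

**Lemma 5.1.** *Fix ♭. There are noetherian ind-étale O(X^♭)[t,t⁻¹]-algebras Λ₁(X) → Λ₂(X) → ⋯, functorial in X, with colimit O((X×𝔾ₘ)^♭) and with the following properties.*

*(a) Let χ ∈ Λₘ(X)[u] be monic with χ(0) = 1. For large n, the ring Λₘ(X)/χ(tⁿ) is finite over O(X^♭). For every X′ → X, its base change to X′^♭ is Λₘ(X′)/χ(tⁿ).*

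*(b) Λₘ(X)/(tⁿ−1) = O(X^♭)[t]/(tⁿ−1) for n ≥ 1.*

*Proof.* For η and h, take the constant sequence. In the first case χ(tⁿ) is a monic polynomial with constant term 1 for large n. In the second case the same holds modulo π, and Lemma 2.2 gives finiteness. The other assertions hold because henselization commutes with quotients and does not change finite algebras over a henselian pair.

Let ♭ = r, and put A = O(Xʰ). Define

$$B_m=A[\pi t^j:|j|\le m]\subset A[t,t^{-1}],\qquad\Lambda_m(X)=B_m^h[1/\pi].$$

This is an algebraic version of the annulus |π|^{1/m} ≤ |t| ≤ |π|^{−1/m}. It is noetherian, and it is ind-étale over Bₘ[1/π] = A[1/π][t,t⁻¹].

*The colimit.* Put I = πA[t,t⁻¹] and B = ⋃Bₘ = A + I. Since I² ⊂ πB ⊂ I, the ring Bʰ = colim Bₘʰ is the henselization of B along I.

Let B′ = Bʰ ⊗_B A[t,t⁻¹]. By flatness, IBʰ → IB′ is an isomorphism of non-unital rings. Whether a pair is henselian depends only on its ideal as a non-unital ring [18]. So (B′,IB′) is henselian. The ring B′ is also ind-étale over A[t,t⁻¹] and has the same quotient modulo I. Hence B′ = A[t,t⁻¹]ʰ. Inverting π gives

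$$\operatorname{colim}\Lambda_m(X)=B^h[1/\pi]=B'[1/\pi]=O((X\times\mathbb G_m)^r).$$

*Finiteness.* Put D = Λₘ(X)/χ(tⁿ), and let D⁺ be the image of Bₘʰ in D. Choose c ≥ 1 such that π^c clears the denominators of χ. Since χ is monic with constant term 1, both π^c tⁿ and π^c t⁻ⁿ are integral over D⁺. For n > cm and |j| ≤ m we have

$$(\pi t^j)^n=\pi^{\,n-c|j|}\,(\pi^ct^{\pm n})^{|j|}.$$

This is a multiple of π in the integral closure of D⁺ in D. By lying over, πtʲ is nilpotent in D⁺/π.

These finitely many elements generate D⁺/π over A, so D⁺/π is finite over A. The ring D⁺ is a quotient of Bₘʰ, hence is the henselization of an A-algebra of finite type. By Lemma 2.2 it is finite over A. Thus D is finite over A[1/π].

*Base change.* Put A′ = O(X′ʰ). The map Bₘ(A) ⊗_A A′ → Bₘ(A′) is surjective and becomes bijective after inverting π. Hence

$$\Lambda_m(X')/\chi(t^n)=(D^+\otimes_AA')^h[1/\pi]=D\otimes_AA'.$$

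For (b), the image of Bₘ in A[t]/(tⁿ−1) is finite over A, so it is already henselian. Invert π. ∎

**Theorem 5.2.** *For F = 𝒞(Y) and each ♭, the natural map*

$$\theta:\operatorname{Sing}F^\flat\longrightarrow\Omega\operatorname{Sing}(\Sigma F)^\flat$$

*is an equivalence.*

*Proof.* For an abelian group A, write A* = ∏A/⊕A for the group of germs of sequences. (A similar device appears in [15].) The functor A ↦ A** is exact, and the diagonal A → A** is injective. We construct a homomorphism

$$\rho:\mathcal C((X\times\mathbb G_m)^\flat,Y\times\mathbb G_m)\longrightarrow\mathcal C(X^\flat,Y)^{**}.$$

By Lemma 5.1, a given class is represented over some Λ_{m₀}(X). For m ≥ m₀, pull the representative back to aₘ ∈ E(Z/Spec Λₘ(X)), with Z → Y×𝔾ₘ. Let u ∈ O(Z)^× be the target coordinate.

Both u and u⁻¹ are integral over Λₘ(X). So u is killed by a monic polynomial χ₁ and by a polynomial χ₂ with constant term 1. For large N, the polynomial χ = u^Nχ₁ + χ₂ has both properties. The scheme {tⁿ=u} ⊂ Z is finite over {χ(tⁿ)=0}. By Lemma 5.1(a), it is finite over X^♭ for large n.

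Let ρ_{m,n}(a) be cut_{tⁿ−u}(aₘ), mapped to Y. Take the germ first in n and then in m. By (C1), the result ρ(a) is independent of the representative and additive in a.

By (C1) and Lemma 5.1(a), ρ is natural for morphisms of schemes in X and in Y. It also commutes with forming the product with the identity of an additional factor 𝔾ₘ, since that operation is a base change followed by a pushforward.

Fix i and put c(X,Y) = Hᵢ𝒞((X×Δ^•)^♭,Y). In each variable, c is functorial for correspondences and identifies homotopic ones. Passing to homology and to direct summands gives

$$\theta:c(X,Y)\to c(X\otimes G,Y\otimes G),\qquad\rho:c(X\otimes G,Y\otimes G)\to c(X,Y)^{**}.$$

*Injectivity.* We have θ(b) = b⊠id − b⊠1, where 1 is the constant endomorphism of 𝔾ₘ. By (C1), (C2) and Lemma 5.1(b), ρ_{m,n}θ is multiplication by

$$[t^n-t,\{t^{n-1}=1\}]-[t^n-1]\in\mathcal C(S,S).$$

For n ≥ 2, the classes [tⁿ−t] and [tⁿ−1] on 𝔸¹ are linearly homotopic. The zero t = 0 of the first contributes ⟨−1⟩. The displayed class is therefore homotopic to ε. So ρθ(b) is the constant germ εb, and θ is injective.

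*Surjectivity.* Let a ∈ c(X⊗G,Y⊗G). Lemma 2.3 gives

$$\theta(a)=\tau\,\theta(a)\,\tau\quad\text{in } c(X\otimes G\otimes G,\,Y\otimes G\otimes G).$$

Apply ρ in the last factor. The left side gives εa. On the right side the middle factor carries the identity, so we get θρ(a). Hence a = θ(ερ_{m,n}(a)) for suitable m and n. ∎

## 6. Proof of Theorem A

We must show that (1) is an equivalence for F = 𝒞(Y). This can be checked on henselian schemes. Passing to a local ring of S commutes with sheafification, Sing and Ω, and it preserves representable presheaves. So we may assume S = Spec R as in Section 5.

For any presheaf F with transfers, put

$$\widetilde F=F^\eta\times_{F^r}F^h,\qquad M_F=\operatorname{Sing}\widetilde F .$$

Let V be a henselian scheme. If its closed point lies over 𝔪, then Vʰ = V and V^r = V^η. Otherwise Vʰ and V^r are empty and V^η = V. In both cases F(V) ≃ F̃(V). Hence LF ≃ LM_F.

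The complexes Sing Fʰ and Sing F^r are admissible and concentrated, so they are strict by Theorem 4.3. The complex Sing F^η is strict by Proposition 4.4, or is zero if dim R = 0. Hence M_F is strict.

Now take F = 𝒞(Y). The maps (X×𝔾ₘ)^♭ → X^♭×𝔾ₘ give a map θ: M_F → ΩM_{ΣF} compatible with the unit F → ΩΣF. We obtain a commutative diagram

$$\begin{array}{ccccc}LF&\to&L\Omega\Sigma F&\to&\Omega L\Sigma F\\ \downarrow&&\downarrow&&\downarrow\\ LM_F&\to&L\Omega M_{\Sigma F}&\to&\Omega LM_{\Sigma F}.\end{array}$$

The outer vertical maps are equivalences. The lower left map is an equivalence by Theorem 5.2, and the lower right map is one by (2). So (1) is an equivalence.

It follows that suspension spectra are already Ω-spectra. Thus Ω^∞Σ^∞ ≃ id, which gives the remaining assertions. ∎

Over any field, Theorem 4.3 allows F in Theorem A to be any homotopy invariant Nisnevich sheaf with 𝒞-transfers. So the cohomology formula of [1] holds with no hypothesis on the field.

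## 7. Proof of Theorem B

We use a normal surface singularity whose resolution contains a loop. Such loops contribute to cdh cohomology in degree two, as in [25]. We need three standard facts:

* localization and the six operations in the stable motivic homotopy category SH [21];
* cdh descent for the presheaf of spectra X ↦ map_{SH(X)}(1,1) [22, Proposition 3.7];
* the cdh cohomological dimension of a variety is at most its dimension [23].

**The surface.** Let k be the given field, and put

$$T_0=\{xyz=x^4+y^4+z^4\}.$$

It is finite and flat over S₀ = Spec k[x,y]. Its only point over the origin is o = (0,0,0).

The blow-up T̃₀ at o has three symmetric charts of the form x′y′ = z(1+x′⁴+y′⁴). So it is smooth along the exceptional divisor, which is the triangle {xyz=0} ⊂ ℙ². Shrink S₀ around the origin so that T̃₀ is smooth. Then T₀ is normal, being a hypersurface with an isolated singularity. It is étale over S₀ outside the curve B₀ = {xy=4z³}.

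Let I be the poset of the three vertices, the three lines, T̃₀ and o, ordered by the evident morphisms. Its nerve |I| is the suspension of a hexagon, hence a 2-sphere. The value of a cdh sheaf on T₀ is the limit of its values on this diagram.

Let 𝒮 be the cdh sheafification of the constant sphere spectrum. The generator of the second stable cohomotopy group of |I| gives a class γ ∈ π₋₂𝒮(T₀). It vanishes on B₀, since dim B₀ ≤ 1. By cdh descent, γ defines a morphism 1 → 1[2] in SH(T₀) that vanishes on B₀.

**Reduction.** Suppose cancellation holds over S. Condition (1) passes to open subschemes, so we may assume that S is connected and smooth over k, of dimension at least 2. Choose a closed point with separable residue field and two members of a regular system of parameters there. After shrinking, they define a smooth morphism S → S₀ whose fibre over the origin is nonempty and connected.

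By base change we obtain f: T → S, a diagram (Tᵢ) indexed by I, and the complement j: U → T of the preimage of B₀. Each Tᵢ is smooth over k. The scheme T is connected, since each of its components meets the connected fibre over the origin. It follows that each Tᵢ is connected.

By localization, γ lifts to a morphism 1 → j_!1[2] on T. Since f is finite and fj is étale, f_\*j_!1 = Σ^∞U₊. So we get

$$\widetilde\gamma:1\longrightarrow\Sigma^\infty U_+[2]\quad\text{in }SH(S).$$

**The class survives in DM_𝒞(S).** Let (Hₙ) be the 𝔾ₘ-Ω-spectrum of mod 2 motivic complexes over k, with H₀ = ℤ/2. Taking the cycle of a sheaf gives a functor from 𝒞 over k to finite correspondences modulo 2; compare [7]. This works for W too, since the cycle of a metabolic form is twice the cycle of a Lagrangian. Hence

$$K_n(X)=\lim_{i\in I}H_n(X\times_ST_i)$$

defines an object K of DM_𝒞(S).

Let ω: DM_𝒞(S) → SH(S) forget transfers. The units of motivic cohomology on the Tᵢ give a morphism

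$$\kappa:\Sigma^\infty U_+\longrightarrow f_*1\longrightarrow\omega K .$$

By construction, κγ̃ is the nonzero element of H²K₀(S) = H²(|I|,ℤ/2).

By adjunction, κ corresponds to a map 𝒞(U) → K₀ and factors through ωΣ^∞L𝒞(U). Cancellation gives Ω^∞Σ^∞L𝒞(U) ≃ L𝒞(U). Therefore

$$H^2(L\mathcal C(U))(S)\longrightarrow H^2K_0(S)\quad\text{is nonzero.}\tag{4}$$

**The contradiction.** The complex K₀ has no cohomology in negative degrees. Its zeroth cohomology presheaf ℋ sends X to the group of locally constant ℤ/2-valued functions on X×_S T. Since 𝒞(U) lies in degree zero, the map 𝒞(U) → K₀ factors through ℋ.

For smooth X the scheme X×_S T is normal, so constant sheaves on it have no higher Nisnevich cohomology. Thus ℋ, placed in degree zero, is a sheaf in our derived sense. It is also 𝔸¹-invariant, hence local. So L𝒞(U) → K₀ factors through ℋ. But the complex ℋ(S) has no cohomology in degree two, which contradicts (4). ∎
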